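\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\bf THE NASH PROBLEM ON ARCS IN HIGHER DIMENSION:\\ NUMERICAL CONDITIONS AND FAMILIES}
\end{center}
\begin{center}
Claude\\
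Autonomous unpublished manuscript
\end{center}

\medskip\noindent
{\small {\sc Abstract.} The irreducible components of the space of arcs through a singular point are called Nash families. For a normal surface they are determined by the topology of the singularity. We study what remains of this in higher dimension, where Nash's conjecture is false.
\begin{itemize}
\item In every dimension at least four, topology does not determine the Nash families. Their number can jump in a $\mu$-constant family of isolated hypersurface singularities.
\item In any family of divisors, and in any characteristic, the divisors that give Nash families form a Zariski open set. Every open subset of a complex affine variety arises in this way from a family of singularities of constant topological type.
\item We solve the Nash problem for all semi-quasi-homogeneous isolated complete intersection singularities, in every dimension, by a numerical condition that is necessary and sufficient.
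\end{itemize}
The main tools are Reguera's curve selection lemma, Drinfeld's finite model for arcs, and a Jacobian estimate inspired by de Fernex and Docampo.}

\section{Introduction}

Let $X$ be a variety over an algebraically closed field $\Bbbk$ and let $Z\subset X$ be closed. Write $\cH$ for the space of arcs $\operatorname{Spec}K[[\tau]]\to X$ with origin in $Z$. Its irreducible components are the {\it Nash families}. Let $Y\to X$ be birational with $Y$ smooth, and let $E\subset Y$ be a prime divisor mapping into $Z$. The closure $\cN_E\subset\cH$ of the image of the arcs with origin on $E$ is irreducible. We call $E$ a {\it Nash divisor} if $\cN_E$ is a Nash family. For a complex variety and $Z=\operatorname{Sing}X$, Nash \cite{N} showed that every family comes from an essential divisor, and asked about the converse.

For surfaces, Morales \cite{M} used a criterion of Pl\'enat \cite{P} to separate the sets $\cN_E$ by numerical conditions on the intersection matrix. Fern\'andez de Bobadilla \cite{B} proved that the inclusions among these sets depend only on the topological type. With Pe Pereira \cite{BP} he then answered Nash's question affirmatively.

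From dimension three on the answer is negative \cite{IK,dF,JK}, and the problem is to describe the Nash divisors. Descriptions are known in special cases, such as toric singularities \cite{IK}, $cA$ singularities \cite{JK} and certain torus actions of complexity one \cite{BLM}. Exceptional divisors on minimal models are always Nash divisors \cite{dFD}. Families of surfaces are studied in \cite{B,No}, and the effect of higher order terms on some explicit equations in \cite{JK,FLZ}.

The surface case suggests two questions. Are the Nash families still determined by topology? Can they still be found by numerical conditions? We begin with the first.

\begin{definition}
A family of divisors over a variety $B$ consists of morphisms of finite type $\cY\to\cX\to B$, a closed subset $\cZ\subset\cX$, and a divisor $\cE\subset\cY$ mapping into $\cZ$, such that:
\begin{itemize}
\item $\cY$ and $\cE$ are smooth over $B$;
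\item the closed fibres $X_b,Y_b,E_b$ are varieties, and $E_b$ is a divisor of $Y_b$;
\item $\cY\to\cX$ is an isomorphism over an open set that meets every $X_b$.
\end{itemize}
\end{definition}

\begin{theorem}
For any family of divisors, in any characteristic, the set of $b\in B(\Bbbk)$ such that $E_b$ is a Nash divisor of $(X_b,Z_b)$ is Zariski open.
\end{theorem}

Over $\C$, openness is the only restriction, even when the topology is constant.

\begin{theorem}
For every $r\ge0$ there is a family $(X_t,0)$, $t\in\C^{r+1}$, of isolated hypersurface singularities of dimension $r+4$, with a family of divisors $E_t$ over the origin, such that:
\begin{enumerate}
\item the Milnor number and the embedded topological type are constant;
\item $E_t$ is a Nash divisor if and only if $t\neq0$;
\item for $t\ne0$, $X_t$ has strictly more Nash families than $X_0$.
\end{enumerate}
Consequently, every Zariski open subset of a complex affine variety is the locus where $E_b$ is a Nash divisor, for some family of constant topological type.
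\end{theorem}

In dimension four one can take
\[
X_t:\quad y(x^7+z^6)+y^{190}+ux^4z^2+u^{10}+v^7+t\,x^6z=0 .
\]

We turn to the second question, over $\C$. Give $x_1,\dots,x_N$ positive rational weights $w_1,\dots,w_N$. For $j=1,\dots,c$ let $f_j$ be a polynomial
\[
f_j=g_j+(\hbox{terms of weight}>d_j),
\]
where $g_j$ is weighted homogeneous of degree $d_j>0$. Assume that $n=N-c\geq2$, and that the Jacobian matrix of $g=(g_j)$ has rank $c$ at every point of $V\setminus\{0\}$, where $V=\{g=0\}$. Then $X=\{f=0\}$ is a {\it semi-quasi-homogeneous isolated complete intersection} at $Z=\{0\}$. For $\nu>0$ put
\[
a(\nu)=\sum_i\ce{w_i\nu}-\sum_j\ce{d_j\nu},\qquad
V^\nu=\{\xi\in V\setminus\{0\}:\ \xi_i=0\hbox{ if }w_i\nu\notin\mathbb Z\}.
\]
The {\it slope} of a nonconstant arc $x(\tau)\in\cH$ is $\nu=\min_i(\ord x_i)/w_i$. Its {\it leading point} $\xi$ has for $i$-th coordinate the coefficient of $\tau^{w_i\nu}$ in $x_i$. It lies in $V^\nu$. A {\it sector} is the set of arcs of a given slope $\nu$ whose leading point lies in a given connected component of $V^\nu$. We will see that sectors are irreducible.

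\begin{definition}
Let $\sigma$ be a sector of slope $\nu$, and let $e_i$ be the order of $x_i$ on its generic arc. We say that $\sigma$ satisfies the numerical Nash condition $(NN_\sigma)$ if, for all $l\ge1$ and all $\nu_1,\dots,\nu_l>0$,
\[
\sum_{\alpha=1}^l\ce{w_i\nu_\alpha}\le e_i\ \hbox{ for all } i
\quad\Longrightarrow\quad
\sum_{\alpha=1}^l\bigl(a(\nu_\alpha)-1\bigr)\ \ge\ a(\nu)-1 .
\]
\end{definition}

\begin{theorem}
The Nash families of a semi-quasi-homogeneous isolated complete intersection are exactly the closures of the sectors $\sigma$ that satisfy $(NN_\sigma)$. If the weights are integers, these sectors have slope at most $1$.
\end{theorem}

The condition is a finite check: the hypothesis forces $l\le\min e_i$ and $\nu_\alpha\le\nu$, and only the ceilings matter. For $l=1$ that hypothesis is Pl\'enat's inequality for the coordinates. Larger $l$ accounts for deformed arcs that pass through the origin several times, the ``returns'' of \cite{BP}.

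We do not describe the Nash divisors of an arbitrary singularity. We also leave open whether Theorem 2 has an analogue in dimension three, and whether surjectivity of the Nash map is a topological property.

A {\it wedge} is a $K[[s,\tau]]$-point of $X$. Its special arc is obtained by setting $s=0$, and its generic arc is the induced arc over $K((s))$. We use the following form of the curve selection lemma \cite[Corollary 4.8]{R}.

\begin{proposition}[Reguera]
Let $\cN\subset\cH$ be irreducible and closed, with generic point $\eta$. Assume that $\eta$ is not an arc of $\operatorname{Sing}X$, and that near $\eta$ the set $\cN$ is cut out in the arc space of $X$ by finitely many equations. If $\cN$ is not a Nash family, there is a wedge with special arc $\eta$ and generic arc in $\cH\setminus\cN$.
\end{proposition}

This applies in particular to the sets $\cN_E$.

Sections 2 and 3 prove Theorem 3. Section 4, which is independent of them, proves Theorem 1. Section 5 deduces Theorem 2 from Theorem 3, and Section 6 revisits two classical examples.

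\section{Slopes, sectors}

We keep the notation of Theorem 3. For a set $I$ of $c$ indices, $\Delta_I$ denotes the minor of $(\partial_if_j)$ with columns $I$. We say that $I$ is {\it adapted} to an arc if the corresponding minor of $(\partial_ig_j)$ is nonzero at the leading point of the arc.

\begin{lemma}
Let $\nu>0$ and $m_i=\ce{w_i\nu}$.
\begin{enumerate}
\item An arc of slope $\nu$ has its leading point in $V^\nu$, and so has an adapted set $I$. Along the arc,
\[
\ord\Delta_I=\sum_{i\notin I}m_i-a(\nu).
\]
If such an arc exists, then $a(\nu)\ge\nu(\sum w_i-\sum d_j)$.
\item A sector of slope $\nu$ is irreducible, and Proposition 1 applies to its closure. Write its generic arc as $x_i=\tau^{m_i}y_i$ and let $I$ be adapted to it. Then the $y_i(0)$, $i\notin I$, are algebraically independent over $\C$. In particular $e_i=m_i$ for $i\notin I$.
\end{enumerate}
\end{lemma}

\demo Put $D_j=\ce{d_j\nu}$, $\theta_i=m_i-w_i\nu$ and $\vartheta_j=D_j-d_j\nu$. The last two lie in $[0,1)$. Let $x_i=\tau^{m_i}y_i$. Set $\xi_i=y_i(0)$ if $\theta_i=0$, and $\xi_i=0$ otherwise. Then
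\[
f_j(x)=\tau^{d_j\nu}\bigl(g_j(\xi)+\cdots\bigr),\qquad
\partial_if_j(x)=\tau^{(d_j-w_i)\nu}\bigl(\partial_ig_j(\xi)+\cdots\bigr),
\]
where the dots stand for positive, possibly fractional, powers of $\tau$.

(1) The first formula gives $g(\xi)=0$. The second gives $\ord\Delta_I=\nu(\sum d_j-\sum_{i\in I}w_i)$ for adapted $I$. If $\partial_ig_j(\xi)\ne0$, then $(d_j-w_i)\nu$ is an integer, so $\theta_i=\vartheta_j$. Thus the Jacobian matrix of $g$ at $\xi$ is block diagonal, with one block for each value of $\theta$, and $\sum_{i\in I}\theta_i=\sum_j\vartheta_j$. It follows that
\[
\ord\Delta_I=\sum_j D_j-\sum_{i\in I}m_i,\qquad
a(\nu)=\nu\Bigl(\sum w_i-\sum d_j\Bigr)+\sum_{i\notin I}\theta_i .
\]

(2) The functions $F_j(\tau,y)=\tau^{-D_j}f_j(\tau^{m_1}y_1,\dots,\tau^{m_N}y_N)$ are polynomials. If $\vartheta_j=0$, then $F_j(0,y)=g_j(\xi)$. If $\vartheta_j>0$, then $g_j(\xi)$ vanishes identically, and a monomial $y^\beta$ of $F_j(0,y)$ satisfies $\sum\beta_i\theta_i\le\vartheta_j$. Hence in that case
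\[
F_j(0,y)=\sum_{\theta_i=\vartheta_j}\partial_ig_j(\xi)\,y_i+
(\hbox{a polynomial in the $y_i$ with }\theta_i<\vartheta_j).
\]
At a point of $V^\nu$ every block of the Jacobian matrix has full row rank. So $V^\nu$ is smooth. The part $W$ of $\{F(0,y)=0\}$ lying over a component of $V^\nu$ is an iterated affine bundle over that component, hence irreducible. Moreover $\{F=0\}$ is smooth over the $\tau$-line along $W$, and the $y_i$, $i\notin I$, are \'etale coordinates on $W$ wherever $I$ is adapted.

The sector is the space of formal sections of $\{F=0\}$ with origin in $W$. By Hensel's lemma it is a projective limit of affine bundles over $W$. It is therefore irreducible, and its generic arc starts at the generic point of $W$. Finally, it is defined by finitely many equations and inequations, and by (1) none of its arcs lies in $\operatorname{Sing}X$. \fin

By (1), the Jacobian matrix of $f$ has rank $c$ on a punctured neighbourhood of the origin in $X$.

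\section{Numerical Nash conditions}

Fix a sector $\sigma$ of slope $\nu$, with generic arc $\eta$, and a set $I$ adapted to $\eta$. The first proposition is a count of equations, in the spirit of the counterexamples of \cite{IK,JK}.

\begin{proposition}
If $(NN_\sigma)$ fails, the closure of $\sigma$ is not a Nash family.
\end{proposition}

\demo Let $\nu_1,\dots,\nu_l$ violate the condition. Put $M_i=\sum_\alpha\ce{w_i\nu_\alpha}\le e_i$ and $M'_j=\sum_\alpha\ce{d_j\nu_\alpha}$. Let $p_1=0$, let $p_2,\dots,p_l$ be variables, and substitute
\[
x_i=X_i\prod_\alpha(\tau-p_\alpha)^{\ce{w_i\nu_\alpha}} .
\]
Every monomial of $f_j$ has weight at least $d_j$. So $f_j=G_j\prod_\alpha(\tau-p_\alpha)^{\ce{d_j\nu_\alpha}}$, with $G_j$ a polynomial in $\tau,p,X$.

Let $K$ be the residue field of $\eta$. At $p=0$, the arc $\eta$ gives a solution $X_i^\circ=\tau^{-M_i}x_i\in K[[\tau]]$ of $G=0$. There the Jacobian matrix of $G$ in the variables $X_i$, $i\in I$, has determinant of order
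\[
\lambda=\ord\Delta_I+\sum_{i\in I}M_i-\sum_jM'_j .
\]
So its image in $K[[\tau]]^c$ has a complement $T$ of dimension $\lambda$ over $K$.

For $i\notin I$ we have $M_i\le e_i=m_i$. For these $i$ put
\[
X_i=X_i^\circ+\sum_{0\le\beta<m_i-M_i}c_{i\beta}\tau^\beta .
\]
Let $A$ be the power series ring over $K$ in $p_2,\dots,p_l$ and the $c_{i\beta}$, with maximal ideal $\mathfrak m$. Working modulo successive powers of $\mathfrak m$, we find $X_i\in A[[\tau]]$ for $i\in I$, congruent to $X_i^\circ$, such that $G\in T\otimes_K\mathfrak m$. The system $G=0$ now consists of $\lambda$ equations in $\mathfrak m$. By Lemma 1,
\[
\dim A-\lambda=(l-1)+\sum_{i\notin I}(m_i-M_i)-\lambda=(l-1)+a(\nu)-\sum_\alpha a(\nu_\alpha)\ge1 .
\]
By Krull's theorem these equations lie in a prime ideal $\mathfrak p\neq\mathfrak m$. We obtain an arc over $A/\mathfrak p$ with origin at $0$, whose generic point $\eta'\in\cH$ specializes to $\eta$.

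Suppose that $\eta'=\eta$. Then each $x_i$ of finite order is $\tau^{e_i}$ times a unit of $(A/\mathfrak p)[[\tau]]$. Since $x_i$ vanishes at $\tau=p_\alpha$, all the $p_\alpha$ are zero in $A/\mathfrak p$. Since $\ord x_i=m_i$ for $i\notin I$, so are all the $c_{i\beta}$. This contradicts $\mathfrak p\ne\mathfrak m$. Hence $\eta$ is not the generic point of a component of $\cH$. \fin

For the converse we compute the Jacobian of a wedge, as de Fernex and Docampo \cite{dFD} do on a minimal model. Here we work on $X$ itself and keep track of every return.

\begin{proposition}
If the closure of $\sigma$ is not a Nash family, then $(NN_\sigma)$ fails. One can take for $\nu_1,\dots,\nu_l$ slopes of arcs of $X$.
\end{proposition}

\demo Proposition 1 gives a wedge $x_i\in A=K[[s,\tau]]$ with special arc $\eta$, whose generic arc starts at $0$ and is not in $\sigma$. We may take $K$ algebraically closed. Use Weierstrass preparation and Puiseux's theorem, and replace $s$ by a power of $s$. Then the height one primes of $A$ that contain all the $x_i$ are
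\[
(\tau-p_1),\dots,(\tau-p_l),\qquad p_\alpha\in sK[[s]],\quad p_1=0 .
\]
Expanding the wedge at $\tau=p_\alpha$ gives an arc over $K((s))$. Let $\nu_\alpha$ be its slope and put $a_\alpha=a(\nu_\alpha)$. The product $\prod_\alpha(\tau-p_\alpha)^{\ce{w_i\nu_\alpha}}$ divides $x_i$. Setting $s=0$ gives $\sum_\alpha\ce{w_i\nu_\alpha}\le e_i$.

\smallskip
{\it The Jacobian.} For $\C$-derivations $\delta_1,\dots,\delta_n$ of $A$, put
\[
J(\delta_1,\dots,\delta_n)=\pm\frac{\det(\delta_hx_i)_{1\le h\le n,\ i\notin I'}}{\Delta_{I'}(x)}\in\operatorname{Frac}A .
\]
This is the value of the Poincar\'e residue form of $X$ on the tangent vectors $\delta_hx$. With the usual signs it does not depend on the set $I'$, provided $\Delta_{I'}(x)\ne0$. At a height one prime other than the $(\tau-p_\alpha)$, some $\Delta_{I'}(x)$ is a unit, so $J$ is regular there.

At $(\tau-p_\alpha)$ choose $I'$ adapted to the corresponding arc. If every $\delta_h$ preserves this ideal, then $\delta_hx_i$ has order at least $\ce{w_i\nu_\alpha}$, and Lemma 1 shows that $J$ has order at least $a_\alpha$. An arbitrary derivation is the sum of one that kills $\tau-p_\alpha$ and a multiple of $\partial_\tau$. Since $J$ is alternating, it always has order at least $a_\alpha-1$. As $A$ is normal,
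\begin{equation}\label{div}
J(\delta_1,\dots,\delta_n)\in\Pi A,\qquad\hbox{where }\ \Pi=\prod_\alpha(\tau-p_\alpha)^{a_\alpha-1}.
\end{equation}

\smallskip
{\it The special arc.} Write $\eta$ as $x_i=\tau^{m_i}y_i$ and fix $i_0\notin I$. By Lemma 1 there are derivations $\delta_1,\dots,\delta_{n-1}$ of $K$ that kill $y_{i_0}(0)$ and are dual to the $y_i(0)$, $i\notin I\cup\{i_0\}$. Let them act on the coefficients of elements of $A$, and put
\[
J_0=J(\delta_1,\dots,\delta_{n-1},\partial_\tau).
\]
At $s=0$, compute $J_0$ with the set $I$. The numerator has order $\sum_{i\notin I}m_i-1$, with leading coefficient $\pm m_{i_0}y_{i_0}(0)\ne0$. So $J_0(0,\tau)$ has order $a(\nu)-1$. By (\ref{div}),
\[
\sum_\alpha(a_\alpha-1)\le a(\nu)-1,
\]
with equality only if $J_0/\Pi$ is a unit of $A$.

\smallskip
{\it Equality is impossible.} Assume that $J_0/\Pi$ is a unit. The vectors $\delta_1x,\dots,\delta_{n-1}x,\partial_\tau x$ form a basis of the tangent space of $X$ over $\operatorname{Frac}A$. By Cramer's rule and (\ref{div}),
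\[
\partial_sx=\sum_hc_h\,\delta_hx+c_0\,\partial_\tau x\qquad\hbox{with } c_h,c_0\in A .
\]
Here $c_0=J(\delta_1,\dots,\delta_{n-1},\partial_s)/J_0$. The derivations in its numerator preserve the ideal $(\tau)$, so $\tau$ divides $c_0$. The derivation $D=\partial_s-\sum c_h\delta_h-c_0\partial_\tau$ therefore kills every $x_i$, preserves $(\tau)$, and satisfies $Ds=1$.

If $x_i\ne0$, write $x_i=\tau^m\psi$ with $\psi(s,0)\ne0$. Then $D\psi=m(c_0/\tau)\psi$. So the nonzero ideal of $A/(\tau)=K[[s]]$ generated by $\psi$ is stable under $D$. Since $Ds=1$ and the characteristic is zero, it is the unit ideal. Thus each $x_i$ has the same order on the generic arc as on the special arc. The generic arc then has slope $\nu$, and its leading point specializes to that of $\eta$. So it belongs to $\sigma$, a contradiction. \fin

\noindent{\bf Proof of Theorem 3.} The constant arc is a specialization of every arc of $\cH$, by the substitution $\tau\mapsto s\tau$. The other arcs are partitioned into sectors. So the generic point of a Nash family is the generic point of a unique sector, and Propositions 2 and 3 tell which sectors occur. If the weights are integers and $\nu>1$, take $\nu_1=1$ and $\nu_2=\nu-1$. All the ceilings add, and $\sum(a(\nu_\alpha)-1)=a(\nu)-2$, so $(NN_\sigma)$ fails. \fin

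\begin{corollary}
Assume that $\sum w_i>\sum d_j$. A sector of slope $\nu$ gives a Nash family if and only if $a(\nu')\ge a(\nu)$ for all $0<\nu'<\nu$. In particular the answer does not depend on the terms of higher weight.
\end{corollary}

\demo If $\nu'<\nu$ and $a(\nu')<a(\nu)$, then $(NN_\sigma)$ fails with $l=1$. Conversely, take $\nu_1,\dots,\nu_l$ as in Proposition 3. By Lemma 1 each integer $a(\nu_\alpha)$ is positive, so $a(\nu_1)<a(\nu)$. Some coordinate has $e_i=w_i\nu$, whence $\nu_1\le\nu$, and so $\nu_1<\nu$. \fin

\section{Families of divisors}

In this section the characteristic is arbitrary. Fix a family of divisors, with fibres $X_b$ of dimension $n$, and a closed point $b_0\in B$. Being a Nash divisor is a local property at the generic point of the divisor. After shrinking we may thus assume that $B$, $\cY$ and $\cX\subset\mathbb A^N_B$ are affine, with $c=N-n\ge1$.

The scheme $\cX$ is smooth over $B$ at the generic point $\zeta$ of $X_{b_0}$. Choose equations $F=(F_1,\dots,F_c)$ vanishing on $\cX$ and defining it near $\zeta$. Split the coordinates as $x=(x',x'')$, with $c$ variables in $x''$, so that
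\[
h=\det\Lambda,\qquad \Lambda=\partial F/\partial x'',
\]
is nonzero at $\zeta$. Choose a polynomial $G$, nonzero at $\zeta$, such that $\{F=0\}$, $\cX$ and $\cY$ coincide over $\{G\ne0\}$. Multiply $F_1$ by a high power of $G$. Then $h$ becomes divisible by a high power of $G$ and remains nonzero at $\zeta$. So the three schemes coincide over $\{h\neq0\}$, and $\cO(\cY)$ is generated over $\cO(\cX)$ by fractions $a_j/h$, with $a_j$ polynomials.

Put $e=\ord_{E_{b_0}}h$. For an $\cO(B)$-algebra $R$ and a monic polynomial $q\in R[\tau]$ of degree $e$, let $R_q$ be the $(\tau q)$-adic completion of $R[\tau]$. In this ring $q$ is not a zero divisor.

\begin{definition}
A disc over $R$ is a pair $(q,x)$ with $q$ as above and $x\in\cX(R_q)$, such that $h(x)\in qR_q^\times$ and $x|_{\tau=0}\in\cZ(R)$. It is liftable if $x$ lifts to $\cY(R_q)$ with origin in $\cE(R)$.
\end{definition}

The construction in the next lemma is Drinfeld's \cite{D}, carried out over $B$.

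\begin{lemma}
There are a $B$-scheme $P$ of finite type and a closed subscheme $Q\subset P$ with the following properties.
\begin{enumerate}
\item Discs over $R$ correspond, functorially in $R$, to pairs $(p,\xi)$ with $p\in P(R)$ and $\xi\in R_q^n$, where $q$ is determined by $p$. A disc is liftable if and only if $p\in Q(R)$.
\item $Q$ is smooth over $B$.
\end{enumerate}
\end{lemma}

\demo (1) By Euclidean division write $x'=\bar x'+\tau q^3\xi$ and $x''=\bar x''+\tau q^2\rho$. Here $\bar x'$ and $\bar x''$ are vectors of polynomials of degree at most $3e$ and $2e$. Let $P$ be the scheme of pairs $(q,\bar x)$ such that
\[
\bar x(0)\in\cZ,\qquad h(\bar x)=qu\ \hbox{ with $u$ invertible modulo }\tau q,\qquad
\adj\Lambda(\bar x)\,F(\bar x)\equiv0\bmod\tau q^3 .
\]
When $h(\bar x)=qu$, Taylor's formula gives
\[
\adj\Lambda(\bar x)\,F(x)=\adj\Lambda(\bar x)\,F(\bar x)+\tau q^3\bigl(u\rho+L\xi+\tau q\,\Theta(\xi,\rho)\bigr),
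\]
with $L$ a matrix and $\Theta$ a polynomial map. So a disc truncates to a point of $P$. Conversely, given a point of $P$ and $\xi$, Hensel's lemma gives a unique $\rho$ for which this expression vanishes. Since $h(\bar x)$ and $h(x)$ are not zero divisors, we get $F(x)=0$, and then $x\in\cX(R_q)$.

A disc is liftable if and only if $q$ divides every $a_j(x)$ and the resulting origin lies in $\cE$. These are closed conditions that depend only on $q$ and on $x$ modulo $\tau q^2$. They define $Q$.

(2) Let $R'\to R$ be surjective with kernel $\mathfrak a$ of square zero. By (1) it suffices to lift a liftable disc $(q,x)$ from $R$ to $R'$. Choose a monic lift $q''$ of $q$. Lift the origin to $\cE(R')$, by smoothness of $\cE$. The map $R'_{q''}\to R_q\times_RR'$ is surjective with kernel of square zero. By smoothness of $\cY$ we get a point $\tilde x\in\cY(R'_{q''})$ with the chosen origin, lifting $x$.

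By Euclidean division, $h(\tilde x)=u''(q''+r+q''\iota)$, where $u''$ is a unit, $r\in\mathfrak a[\tau]$ has degree less than $e$, and $\iota$ reduces to zero in $R_q$. Since $r\iota=0$, this equals $u''(1+\iota)q'$ with $q'=q''+r$. As $R'_{q'}=R'_{q''}$, the pair $(q',\tilde x)$ is the required disc. \fin

\begin{lemma}
Let $\Omega_b$ be the closure of $P_b\setminus Q_b$ in $P_b$.
\begin{enumerate}
\item If $E_b$ is not a Nash divisor, then $Q_b\subset\Omega_b$.
\item If $E_{b_0}$ is a Nash divisor, then $Q_{b_0}\not\subset\Omega_{b_0}$.
\end{enumerate}
\end{lemma}

\demo Write $\eta_b$ for the generic point of $\cN_{E_b}$.

(1) Consider a disc of $X_b$ over a field $K$, and write $q=\tau^{e_0}q_1$ with $q_1(0)\ne0$. The ring $K_q$ is the product of $K[[\tau]]$ and the $q_1$-adic completion of $K[\tau]$. So the disc consists of an arc at $\tau=0$ and a remaining part.

Any wedge over $K$ that deforms this arc inside $\cH$ extends to a disc over $K[[s]]$. Indeed, on the wedge $h$ is a unit times a Weierstrass polynomial $q_0$ of degree $e_0$. We replace $q$ by $q_0q_1$ and keep the remaining part constant. The generic fibre of the new disc has at $\tau=0$ the generic arc of the wedge.

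Start with a closed point $p\in Q_b$ and a disc above it. Its arc lifts to $Y_b$. Take \'etale coordinates $y_1,\dots,y_n$ on $Y_b$ at the origin of the lift, with $E_b=\{y_1=0\}$. Add $s\sum_j\gamma_{ij}\tau^j$ to $y_i(\tau)$, where $\gamma_{10}=0$ and the other $\gamma_{ij}$ are indeterminates. The generic arc of this wedge is $\eta_b$. So $p$ is a specialization of a point $p'$ that carries a disc with arc $\eta_b$.

After extending the field, deform this arc by the wedge of Proposition 1. Its generic arc is not in $\cN_{E_b}$, so the generic fibre of the resulting disc is not liftable. Hence $p'\in\Omega_b$, and so $p\in\Omega_b$.

(2) The disc $(\tau^e,\eta_{b_0})$ defines a point $p'\in Q_{b_0}$. Suppose that $p'\in\Omega_{b_0}$. Then there is a $K[[s]]$-point of $P_{b_0}$ with closed point $p'$ and generic point outside $Q$. We may assume that $K$ contains the residue field of $\eta_{b_0}$. Complete this point to a disc by taking for $\xi$ its value at $\eta_{b_0}$.

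Since $q$ reduces to $\tau^e$, this disc is a wedge with special arc $\eta_{b_0}$. Its generic arc lies in $\cH$, and $E_{b_0}$ is a Nash divisor, so the generic arc is again $\eta_{b_0}$. Thus $h$ has order $e$ along it, and $q=\tau^e$. The generic fibre of the disc is therefore liftable, a contradiction. \fin

\noindent{\bf Proof of Theorem 1.} Assume that $E_{b_0}$ is a Nash divisor. By Lemma 3(2) there is a closed point $p\in Q_{b_0}$ near which $P_{b_0}$ and $Q_{b_0}$ coincide as sets. Let $\delta$ be their dimension at $p$. By semicontinuity of fibre dimension and Lemma 2(2), $p$ has a neighbourhood $U\subset P$ whose fibres have dimension at most $\delta$, and such that $Q\cap U$ is smooth of relative dimension $\delta$ over $B$.

The image of $Q\cap U$ is an open neighbourhood of $b_0$. For $b$ in this image, a component of $(Q\cap U)_b$ is also a component of $U_b$, so it is not contained in $\Omega_b$. By Lemma 3(1), $E_b$ is a Nash divisor. \fin

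\begin{corollary}
Consider a family of complex isolated singularities with a simultaneous resolution, whose exceptional locus is a union of families of divisors $\cE_i$ with distinct fibres. Then the number of Nash families is lower semicontinuous.
\end{corollary}

\demo On each fibre this is the number of indices $i$ for which $E_{i,b}$ is a Nash divisor \cite{N}. \fin

\section{Families of constant topological type}

We now prove Theorem 2. Fix $r\ge0$ and an odd integer $k\ge r+7$. Put
\[
\varepsilon=\frac2{(k-1)(2k-5)},\qquad d=k+\varepsilon,\qquad L=\frac d\varepsilon=1+\frac{k(k-1)(2k-5)}2 .
\]
In the $r+5$ variables $x,y,z,u,v_0,v_1,\dots,v_r$ define
\begin{align*}
g&=y(x^k+z^{k-1})+y^L+u\,x^{(k+1)/2}z^{(k-3)/2}+u^{2k-4}+v_0^k+\sum_{i=1}^rv_i^{k+1},\\
f_t&=g+x^{k-2}z\,(t_0x+t_1v_1+\dots+t_rv_r),
\end{align*}
and let $X_t=\{f_t=0\}$. For $r=0$ and $k=7$ this is the example of the introduction. We use the following weights, where $1\le i\le r$. The last line will be needed below.
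\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 &x&y&z&u&v_0&v_i\\ \hline
\wt&1&\varepsilon&\frac k{k-1}&\frac d{2k-4}&\frac dk&\frac d{k+1}\\
\ce{2\wt}&2&1&3&2&3&2
\end{array}
\]

\begin{lemma}
The polynomial $g$ is weighted homogeneous of degree $d$ and has an isolated critical point. The monomials of $f_t-g$ have weight greater than $d$.
\end{lemma}

\demo Homogeneity is clear except for the term containing $u$, $x$ and $z$. For that term it follows from the identity
\[
k(k-1)(2k-5)+2=(k-2)(2k^2-3k-1).
\]
The monomial $x^{k-1}z$ has weight $k+\frac1{k-1}>d$. The monomial $x^{k-2}zv_i$ has weight greater than $d$ if and only if $\varepsilon<\frac2{k(k-1)}$, which holds since $k>5$.

At a critical point all the $v_i$ vanish. Let $\mu_1,\dots,\mu_5$ be the values there of $yx^k$, $yz^{k-1}$, $y^L$, $ux^{(k+1)/2}z^{(k-3)/2}$ and $u^{2k-4}$. Put
\[
A=\frac{k+1}{2k},\qquad B=\frac{k-3}{2(k-1)},\qquad C=\frac1{2k-4},\qquad\Gamma=\frac{A+B}L .
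\]
The vanishing of $x\partial_xg$, $z\partial_zg$, $u\partial_ug$ and $y\partial_yg$ gives
\[
\mu_1=-A\mu_4,\qquad\mu_2=-B\mu_4,\qquad\mu_5=-C\mu_4,\qquad\mu_3=\Gamma\mu_4 .
\]
If $\mu_4=0$, then $y=u=0$, and $\partial_yg=\partial_ug=0$ forces $x=z=0$.

Suppose that $\mu_4\ne0$. We have $|\mu_1|^A|\mu_2|^B|\mu_5|^C=|\mu_4|\,|\mu_3|^\Gamma$, and $A+B+C=1+\Gamma$ by homogeneity. Hence $A^AB^BC^C=\Gamma^\Gamma$. But $A$ and $B$ lie in $[\frac13,\frac47]$, where $s^s<\frac34$, and $C^C<1$. So the left side is less than $\frac9{16}$, whereas $\Gamma^\Gamma\ge\exp(-\exp(-1))>\frac23$. This is a contradiction. \fin

Thus $f_t$ is semi-quasi-homogeneous with principal part $g$. Its Milnor number at the origin is constant \cite{A}. Since $\dim X_t\ne2$, so is its embedded topological type \cite{LR}. This proves part (1) of Theorem 2.

The set $V^2$ is the punctured $x$-axis. So each $X_t$ has a single sector $\sigma_t$ of slope $2$, and
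\[
a(2)=(2r+11)-(2k+1)=2r+10-2k .
\]

\begin{proposition}
The sector $\sigma_t$ satisfies the numerical Nash condition if and only if $t\ne0$.
\end{proposition}

\demo Give the variables the orders in the last line of the table. Then $yx^k$ and the monomials of $f_t-g$ have order $2k+1$, and all other monomials have larger order. The set $I=\{y\}$ is adapted. Denoting by bars the coefficients of the indicated powers of $\tau$ on the generic arc, we get
\[
\bar y\,\bar x^k+\bar x^{k-2}\bar z\,\Bigl(t_0\bar x+\sum_{i\ge1} t_i\bar v_i\Bigr)=0 .
\]
By Lemma 1, the barred coefficients other than $\bar y$ are algebraically independent. Hence $e_y=1$ if $t\ne0$, and $e_y\ge2$ if $t=0$. The other orders are those of the table.

Let $t=0$. Take $\nu_1=\nu_2=(k-1)/k$. Every variable has $\ce{\nu_1\wt}=1$ and generic order at least $2$. Also $\ce{d\nu_1}=k$, so $a(\nu_1)=r+5-k$. Therefore
\[
(a(\nu_1)-1)+(a(\nu_2)-1)=2r+8-2k<a(2)-1,
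\]
and the condition fails.

Let $t\ne0$. Since $e_y=1$ and $e_x=2$, we need only consider $l=1$ and $\nu_1\le2$. Put $\lambda=d\nu_1\le 2d<2k+1$, and let $\Sigma$ be the sum of the ceilings $\ce{\nu_1\wt}$ over all variables. Then $a(\nu_1)=\Sigma-\ce\lambda$. Each ceiling is at least $1$. The middle column below lists the further bounds that apply from that line on.
\[
\begin{array}{l|l|l}
\hbox{range}&\hbox{ceilings}&\Sigma\hbox{ is at least}\\ \hline
0<\lambda\le k+1& &r+5\\
k+1<\lambda\le2k-2&\ge2\hbox{ for }x,z,v_0,\dots,v_r&2r+8\\
2k-2<\lambda\le2k-1&\ge2\hbox{ for }u&2r+9\\
2k-1<\lambda\le2k&\ge3\hbox{ for }z&2r+10\\
2k<\lambda<2k+1&\ge3\hbox{ for }v_0&2r+11
\end{array}
\]
In every line $a(\nu_1)\ge2r+10-2k=a(2)$; the first line uses $k\ge r+6$. So the condition holds. \fin

\noindent{\bf End of the proof of Theorem 2.} To obtain the divisors, substitute
\[
x=\tau^2\tilde x,\quad z=\tau^3\tilde x,\quad y=\tau\tilde y,\quad u=\tau^2\tilde u,\quad
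v_0=\tau^3\tilde v_0,\quad v_i=\tau^2\tilde v_i .
\]
This is birational, since $\tau=z/x$. The polynomial $\tilde f=\tau^{-2k-1}f_t$ restricts at $\tau=0$ to
\[
\tilde x^{k-1}\Bigl(\tilde x\tilde y+t_0\tilde x+\sum_{i\ge1} t_i\tilde v_i\Bigr).
\]
Let $\cY$ be the open part of $\{\tilde f=0\}$ where $\tilde x$ and $\partial\tilde f/\partial\tilde y$ are nonzero, and let $\cE=\{\tau=0\}$. This is a family of divisors over $\C^{r+1}$. Arcs transverse to $E_t$ map into $\sigma_t$, and the generic arc of $\sigma_t$ lifts with origin on $E_t$. So $\cN_{E_t}$ is the closure of $\sigma_t$. Part (2) now follows from Theorem 3 and Proposition 4.

For part (3), the sets $V^\nu$ and the function $a$ do not depend on $t$. Fix a sector and a variable, and let $e(t)$ be the generic order of that variable. The model $\{F=0\}$ in the proof of Lemma 1 is smooth over $(\tau,t)$. So arcs of the sector on $X_0$ deform to $X_t$, and $e(t)\le e(0)$ for $t$ near $0$. The weighted action of $\C^*$ carries any $X_t$ to members with parameter arbitrarily near $0$, and it preserves sectors and orders. Hence $e(t)\le e(0)$ for all $t$. It follows that a sector satisfying the numerical Nash condition on $X_0$ satisfies it on $X_t$. For $t\neq0$, the sector $\sigma_t$ gives one more Nash family.

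Finally, let a closed subset of an affine variety be defined by $h_0=\dots=h_r=0$. Pull the family back by $t_i=h_i$. Then $E_b$ is a Nash divisor exactly on the complement. \fin

\begin{remark}\rm
The family also has a simultaneous resolution. Blow up the origin with the given weights. By the equivariant implicit function theorem, near its exceptional divisor the result is locally the product of a fixed cyclic quotient singularity with the parameter space. A log resolution that is functorial for smooth analytic morphisms \cite{W} then resolves all members at once. So the differentiable type of a resolution does not determine the Nash families either.
\end{remark}

\section{Examples}

Corollary 1 recovers the arc families in the standard counterexamples to Nash's conjecture.

\begin{example}\rm
For the hypersurface $x_1^3+x_2^3+x_3^3+x_4^3+x_5^6=0$ of \cite{IK}, take weights $(2,2,2,2,1)$ and degree $6$. There are two sectors of slope at most $1$, with $a(\frac12)=2$ and $a(1)=3$. For $\nu'<\frac12$ we have $a(\nu')=5-\ce{6\nu'}\ge2$. So only the first sector gives a Nash family. The second corresponds to the essential divisor that Ishii and Koll\'ar found to be missing.
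\end{example}

\begin{example}\rm
For $xy=z^2+u^m$ with $m\ge3$, studied in \cite{JK}, take weights $(\frac12,\frac12,\frac12,\frac1m)$ and degree $1$. The slopes that occur are the even integers $2j$, with one sector each, and $a(2j)=j+\ce{2j/m}$. For $\nu'<2$ we have $a(\nu')=4-\ce{\nu'}\ge2=a(2)$. So there is exactly one Nash family, and this remains true after adding any terms of higher weight.
\end{example}

In both examples $\sum w_i>\sum d_j$, so returns play no part. In Section 5 this inequality fails. There a term of higher weight lowers the order of $y$ from at least $2$ to $1$, and so forbids the return that deforms the arcs of $\sigma_0$.

\end{document}
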